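\documentclass{amsart}
\usepackage{amssymb}

\def\Spec{\operatorname{Spec}}
\def\Pic{\operatorname{Pic}}
\def\dlog{\operatorname{dlog}}
\def\ch{\operatorname{ch}}
\def\cl{\operatorname{cl}}
\def\red{\mathrm{red}}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\fm{\mathfrak m}
\def\map#1{\overset{#1}{\longrightarrow}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

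\title{The failure of Gersten injectivity for surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove a conjecture of Krishna and Morrow, that the $K$-theory of a
resolution of a local ring is detected by the infinitesimal neighborhoods of
the exceptional locus together with its complement. The counterexamples are
normal surface singularities over $\C$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we test two extensions of Gersten's conjecture to singular
local rings, both formulated by Krishna and Morrow in \cite{KM}. Let $A$ be a
noetherian local $\Q$-algebra and $I$ an ideal. Suppose that $X$ is a regular
scheme, and that $X\to\Spec A$ is proper and an isomorphism away from $V(I)$.
Set $rY=X\times_A A/I^r$ and $Y=1Y$. The question is whether the maps
\begin{align}
K_n(A)&\to K_n(A/I^r)\oplus K_n(\Spec A\setminus V(I)), \label{mapA}\\
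K_n(X)&\to K_n(rY)\oplus K_n(X\setminus Y) \label{mapX}
\end{align}
are injective for large $r$. These are the assertions $(3)_n$ and $(4)_n$ of
\cite[\S2]{KM}, and the first implies the second.

Krishna and Morrow proved both assertions for $n=0,1$, and for all $n\ge0$
at the vertex of the cone over a smooth projective variety. Following work of
Krishna \cite{Kr} on $K_2$, Morrow \cite{Mo} proved that \eqref{mapA} is
injective for complete reduced rings of dimension one. He also used
indecomposable $K_3$ to show that it is not injective for the local ring of a
nodal cubic, a failure which disappears upon completion. The map \eqref{mapX}
is always injective in dimension one, and Krishna and Morrow put forward its
injectivity in general as a plausible conjecture \cite[\S2]{KM}. (Their other
conjecture, \cite[1.2]{KM}, concerns relative $K$-groups and is not
considered here.)

Our main result is that the conjecture about \eqref{mapX} is false for every
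$n\ge3$. By Theorem \ref{nonDB}, it fails in all of these degrees, for a
suitable principal ideal $I$, at every complete normal complex surface
singularity which is not Du Bois. The kernels contain elements of infinite
order, which is impossible for $n=2$ by Proposition \ref{two}. One might hope
to rescue the conjecture by requiring $I$ to be the maximal ideal of an
isolated singularity. Theorem \ref{main} shows that it then still fails for
every $n\ge4$.

We also show that Morrow's theorem stops in dimension one: for the complete
ring of Corollary \ref{corA} and its maximal ideal, \eqref{mapA} has a kernel
for all $n\ge3$ and all $r$. In odd degrees more is true. Theorem \ref{loops}
gives classes of infinite order in $K_n(A)$ which vanish on every regular
$A$-scheme and in every artinian $A$-algebra.

All of our classes are products with Borel's elements in the $K$-theory of a
number field. The comparison of $K$-theory with cyclic homology in \cite{CHSW}
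and \cite{CHW} implies that these elements annihilate the kernel of the map to
homotopy $K$-theory (Lemma \ref{nil}). On the regular scheme $X$, by contrast,
Hodge theory shows that they do not annihilate the classes we construct
(Proposition \ref{survive}). For this we spread $X$ out over the number field,
a familiar way to detect products of cycles; see for example \cite{RS}.

\medskip
{\em Notation.}
We write $k$ for the subfield $\Q(i)$ of $\C$, and $KH$ for homotopy
$K$-theory \cite{WKH}. If $L$ is a line bundle, $\lambda(L)$ denotes the
element $1-[L^{-1}]$ of $K_0$; thus $\lambda(\cO(D))=[\cO_D]$ for an effective
Cartier divisor $D$. Units are regarded as elements of $K_1$, and a dot
denotes the product in $K$-theory.

By a {\em surface singularity} we mean the completed local ring $(A,\fm)$ of a
normal affine complex surface $Z_0=\Spec A_0$ at a closed point $z$, where
$Z_0\setminus\{z\}$ is smooth. A {\em resolution} of $A$ is a scheme
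$X=X_0\times_{Z_0}\Spec A$, where $X_0$ is a smooth quasi-projective surface
and $X_0\to Z_0$ is proper and an isomorphism away from $z$. The reduced fiber
over $z$ is called $E$. Since $A_0\to A$ is a regular homomorphism, $X$ is
regular, and $A$ is a filtered colimit of smooth $A_0$-algebras by Popescu's
theorem \cite{Po}.

\section{Review of regulators}

We recall some standard facts from \cite{Be}, \cite{EV} and \cite{Gi}.

Let $Z$ be a quasi-projective complex variety, possibly singular or
disconnected, and set $\R(p)=(2\pi i)^p\R$. The Deligne--Beilinson cohomology
groups $H^q_\cD(Z,\R(p))$ form a bigraded ring. There is a ring homomorphism
$\epsilon:H^q_\cD(Z,\R(p))\to H^q(Z,\R(p))$ to singular cohomology, and an
exact sequence
\begin{equation}\label{Dseq}
H^q(Z,\R(p))\oplus F^pH^q(Z,\C)\to H^q(Z,\C)\map{\iota}H^{q+1}_\cD(Z,\R(p)).
\end{equation}
These maps satisfy $y\cdot\iota(h)=\pm\iota(\epsilon(y)\cdot h)$. The Hodge
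filtration has $F^pH^q(Z,\C)=0$ for $p>q$, by \cite[8.2.4]{HodgeIII}.

Beilinson's Chern character has components
$\ch_p:K_m(Z)\to H_\cD^{2p-m}(Z,\R(p))$ for $m\ge0$. It is natural in $Z$ and
multiplicative. The composite $\cl_p=\epsilon\circ\ch_p$ is the topological
Chern character. In particular, the lowest component of $\cl(\lambda(L))$ is
$c_1(L)$, and the only component of $\cl(u)$ for a unit $u$ is, up to sign,
the class of $\dlog u=du/u$. Singular $Z$ will only occur in Section
\ref{sec:loops}.

\medskip
{\it Borel's elements.}
By Borel's theorem \cite{Bo} and the localization sequence, the groups
$K_{2j}(k)$ are torsion for $j\ge1$, and $K_{2j-1}(k)$ has rank one for
$j\ge2$. For each $j\ge2$ we fix an element $b_j\in K_{2j-1}(k)$ of infinite
order, and use the same name for its image in the $K$-theory of any
$k$-scheme. Its Chern character on $\Spec\C$ has a single component, lying in
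$H^1_\cD(\Spec\C,\R(j))=\C/\R(j)$. This component is nonzero, because the
regulators of Beilinson and Borel agree up to a nonzero factor \cite{Bu}. Thus
\begin{equation}\label{borel}
\ch(b_j)=\iota(\rho_j)\quad\text{for some }\rho_j\in\C,\ \rho_j\notin\R(j).
\end{equation}

\section{Products with Borel's elements}

This section contains one criterion for a product with $b_j$ to vanish, and
two criteria for it to have infinite order.

\begin{lem}\label{nil}
Let $T$ be a separated noetherian $k$-scheme. If $y\in K_m(T)$ maps to zero in
$KH_m(T)$, then $y\cdot b_j=0$ for all $j\ge2$.
\end{lem}

\begin{proof}
The scheme $T$ is a limit of separated $k$-schemes of finite type, with affine
transition maps, and both $K$ and $KH$ take such limits to colimits
\cite[C.9, 7.2]{TT}. We may therefore assume that $T$ has finite type over $k$.

Let $\cF_K(T)$ be the homotopy fiber of $K(T)\to KH(T)$. Let $HN$ denote
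negative cyclic homology over $\Q$, and let $\cF_{HN}(T)$ be the homotopy
fiber of the map from $HN(T)$ to its $cdh$-fibrant replacement. By \cite{Ha},
$KH$ is the $cdh$-fibrant replacement of $K$, and by \cite[1.6]{CHW} the trace
$K\to HN$ induces an equivalence $\cF_K(T)\simeq\cF_{HN}(T)$; see also
\cite{CHSW} and \cite[Appendix A]{LT}. The trace is a natural map of ring
spectra \cite{BGT}, so this is an equivalence of $K(k)$-modules, where $K(k)$
acts on $\cF_{HN}(T)$ through $HN(k)$.

Since $k$ is \'etale over $\Q$, we have $HN_q(k)=0$ for $q>0$. Hence $b_j$
acts as zero on $\pi_*\cF_K(T)$. By hypothesis, $y$ comes from
$\pi_m\cF_K(T)$.
\end{proof}

\begin{lem}\label{betti}
Let $Z$ be a quasi-projective complex variety, and suppose that
$\xi\in K_m(Z)$ has $\cl_p(\xi)\ne0$. If $j\ge2$ and $j>p-m$, then
$\xi\cdot b_j$ has infinite order.
\end{lem}

\begin{proof}
Set $q=2p-m$ and $\theta=\cl_p(\xi)\in H^q(Z,\R(p))$. By \eqref{borel},
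\[
\ch_{p+j}(\xi\cdot b_j)=\ch_p(\xi)\cdot\iota(\rho_j)=\pm\iota(\rho_j\theta).
\]
As $p+j>q$, we have $F^{p+j}H^q(Z,\C)=0$. By \eqref{Dseq}, the kernel of
$\iota$ in weight $p+j$ is therefore $H^q(Z,\R(p+j))$. It does not contain
$\rho_j\theta$, because $\theta\ne0$ and $\rho_j\notin\R(j)$. Thus
$\xi\cdot b_j$ has nonzero image in a real vector space.
\end{proof}

To use Lemma \ref{betti} over a complete local ring, we need to know that
$\cl_p(\xi)$ is nonzero on every model of finite type. Differential forms
provide this information.

\begin{defn}
Let $L_i$ be finitely many line bundles on a $\Q$-scheme $T$, and let
$u_{i1},\dots,u_{im}$ be units on $T$, where $m\ge0$. We call
\[
\xi=\sum\nolimits_i\lambda(L_i)\cdot u_{i1}\cdot\ldots\cdot u_{im}\in K_m(T)
\]
an {\em elementary class}, and regard the displayed expression as part of the
data. Writing $c_1(L)$ for the image of $L$ under
$\dlog:H^1(T,\cO^\times)\to H^1(T,\Omega^1_{T/\Q})$, we set
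\[
\dlog\xi=\sum\nolimits_i c_1(L_i)\wedge\dlog u_{i1}\wedge\cdots\wedge
\dlog u_{im}\in H^1(T,\Omega^{m+1}_{T/\Q}).
\]
\end{defn}

\begin{prop}\label{survive}
Let $X$ be a resolution of a surface singularity, and let $\xi\in K_m(X)$ be
an elementary class with $\dlog\xi\ne0$. Then $\xi\cdot b_2$ has infinite
order in $K_{m+3}(X)$.
\end{prop}

\begin{proof}
Suppose that $N\xi\cdot b_2=0$ for some $N>0$. The line bundles $L_i$, the
units $u_{il}$ and this relation descend to $X_B=X_0\times_{Z_0}\Spec B$ for
some smooth $A_0$-algebra $B$ mapping to $A$. Now $X_B$ is smooth and
quasi-projective over $\C$, and $\C$ is the filtered union of its smooth
$k$-subalgebras. Descending once more, we obtain a smooth quasi-projective
$k$-scheme $W$, a $k$-morphism $X\to W$, and an elementary class $\xi_W$ which
pulls back to $\xi$ and satisfies $N\xi_W\cdot b_2=0$.

The class $\dlog\xi_W$ is nonzero, since it pulls back to $\dlog\xi$. Set
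$Z=W\times_k\C$, and let $\xi_Z$ be the pullback of $\xi_W$. Since
$\Omega^1_{W/\Q}=\Omega^1_{W/k}$, flat base change shows that $\dlog\xi_W$
has nonzero image $\omega$ in $H^1(Z,\Omega^{m+1}_{Z/\C})$.

Choose a smooth projective compactification $\overline Z$ of $Z$ whose
boundary $D$ has normal crossings, and extend the $L_i$ to $\overline Z$. Then
$c_1(L_i)$ and $\dlog u_{il}$ define classes of degrees $2$ and $1$ in
$\bH^*(\overline Z,\Omega^{\ge1}(\log D))$. The corresponding sum of products
is a class
\[
\tilde\theta\in\bH^{m+2}(\overline Z,\Omega^{\ge m+1}(\log D)).
\]
Restricting to $Z$ and projecting onto $\Omega^{m+1}$ takes $\tilde\theta$ to
$\pm\omega$, so $\tilde\theta\ne0$. By Deligne's degeneration theorem
\cite[3.2.13]{HodgeII}, the displayed group injects into $H^{m+2}(Z,\C)$,
where $\tilde\theta$ becomes $\pm\cl_{m+1}(\xi_Z)$. Lemma \ref{betti}, with
$p=m+1$ and $j=2$, now says that $\xi_Z\cdot b_2$ has infinite order. This
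contradicts $N\xi_W\cdot b_2=0$.
\end{proof}

\section{Singularities which are not Du Bois}

In this section, we apply Lemma \ref{nil} and Proposition \ref{survive} to a
line bundle which is trivial on $E$ but not on its thickenings. When $E$ has
normal crossings, the hypothesis of the next theorem says exactly that $A$ is
not Du Bois; see \cite{St}.

\begin{thm}\label{nonDB}
Let $X$ be a resolution of a surface singularity $A$, and assume that
$H^1(X,\cO_X)\to H^1(E,\cO_E)$ is not injective. Then there is a nonzero
$f\in\fm$ with the following property. For $I=(f)$ and every $n\ge3$, some
element of infinite order in $K_n(X)$ lies in the kernel of \eqref{mapX} for
all $r$.
\end{thm}

\begin{proof}
By the theorem on formal functions, there is an infinitesimal neighborhood $T$
of $E$ in $X$ and a nonzero $a\in H^1(T,\cO_T)$ which vanishes on $E$.
Represent $a$ by a \v Cech cocycle $a_{\alpha\beta}$ with values in the
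nilradical of $\cO_T$, for a finite affine cover. The scheme, the cover and
the cocycle are defined over a finitely generated subfield $k'$ of $\C$; say
$T=T'\times_{k'}\C$. Choose $w_0,w_1,w_2,\dots\in\C$ algebraically independent
over $k'$.

The cocycle $\exp(w_0a_{\alpha\beta})$ defines a line bundle on $T$ which is
trivial on $E$. Since $\dim E=1$, there is no obstruction to extending it to
the higher neighborhoods of $E$. By Grothendieck's existence theorem, it
extends to a line bundle $L$ on $X$. Set $m=n-3$ and
\[
\xi=\lambda(L)\cdot w_1\cdot\ldots\cdot w_m\in K_m(X).
\]
Restriction to $T$, followed by the projection
$\Omega^*_{T/\Q}\to\cO_{T'}\otimes_{k'}\Omega^*_{\C/k'}$, takes $\dlog\xi$ to
\[
a\otimes(dw_0\wedge\dlog w_1\wedge\cdots\wedge\dlog w_m)\ne0
\quad\text{in } H^1(T',\cO_{T'})\otimes_{k'}\Omega^{m+1}_{\C/k'}.
\]
By Proposition \ref{survive}, $\xi\cdot b_2$ has infinite order.

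As $L$ is generically trivial, there is a nonzero $f\in\fm$ such that $L$ is
trivial on the open subscheme $\Spec A[1/f]$ of $X$. Take $I=(f)$. Then
$\lambda(L)$, and hence $\xi\cdot b_2$, vanishes on $X\setminus Y$.

Write $Y_\red=E\cup H$, where $H$ is the union of the components not contained
in $E$. The scheme $H$ is proper and quasi-finite over $A$, so it is the
spectrum of a semilocal ring. Therefore $\Pic(H)=0$, and the first map is onto
in the exact sequence
\[
\cO(E)^\times\times\cO(H)^\times\to\cO(E\cap H)^\times\to
\Pic(Y_\red)\to\Pic(E)\times\Pic(H).
\]
It follows that $L$ is trivial on $Y_\red$. Thus $\xi$ maps to zero in
$KH_m(rY)=KH_m(Y_\red)$, and $\xi\cdot b_2$ vanishes on $rY$ by Lemma
\ref{nil}.
\end{proof}

\begin{ex}
Let $A=\C[[x,y,z]]/(x^4+y^4+z^4)$, and let $X$ be the blow-up of $\fm$. Then
$E$ is a smooth plane quartic, and
$H^1(X,\cO_X)=H^1(E,\cO)\oplus H^1(E,\cO(1))$. The second summand is
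one-dimensional, so Theorem \ref{nonDB} applies.
\end{ex}

The bound $n\ge3$ cannot be lowered. For $n\le1$, \eqref{mapX} is injective
for large $r$ by \cite[2.2, 2.3]{KM}. For $n=2$ we have the following; we do
not know whether torsion actually occurs in the kernel.

\begin{prop}\label{two}
For any $A$, $I$ and $X$ as in the first paragraph of the introduction, the
kernel of $K_2(X)\to K_2(rY)\oplus K_2(X\setminus Y)$ is a torsion group for
large $r$.
\end{prop}

\begin{proof}
By \cite[Theorem A]{KST}, $\{K_2(A,I^r)\}_r\to\{K_2(X,rY)\}_r$ is an
isomorphism of pro-groups. So for large $r$, every element $\beta$ of the
kernel comes from $K_2(A)$. This group is generated by Steinberg symbols
\cite{DS}, so $\beta$ has weight $2$ for the Adams operations. Each generic
point of $X$ lies in $Y$ or in $X\setminus Y$, so $\beta$ vanishes at all of
them.

The classes in $K_2(X)\otimes\Q$ vanishing at the generic points have a finite
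filtration whose quotients are subquotients of
$\bigoplus_x K_2(\kappa(x))\otimes\Q$, where $x$ runs over the points of a
fixed codimension $c\ge1$. By \cite[Th\'eor\`eme 4]{So}, such a quotient has
weight $c+2$. Hence $\beta$ is zero in $K_2(X)\otimes\Q$.
\end{proof}

\section{Negative $K$-theory and loops}\label{sec:loops}

We now turn to classes on $A$ which vanish on $X$ itself. Let $\tilde E$ be
the normalization of $E$. We say that $E$ {\em has a loop} if
$H^1(E,\Q)\to H^1(\tilde E,\Q)$ is not injective. If $E$ has normal crossings,
this means that its dual graph is not a tree. Weibel showed in \cite{WNeg}
that loops give rise to elements of $K_{-2}(A)$, and it is these that we
multiply by $b_j$.

\begin{thm}\label{loops}
Let $A$ be a surface singularity with a resolution such that $E$ has a loop.
For every odd $n\ge3$, there is an element of infinite order in $K_n(A)$ which
vanishes on every regular noetherian $A$-scheme and in every artinian
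$A$-algebra.
\end{thm}

\begin{proof}
Let $S\subset\tilde E$ be the preimage of the singular set of $E$. The
Mayer--Vietoris sequences of $\tilde E\to E$ and $X_0\to Z_0$ have boundary
maps
\[
K_0(S)\to KH_{-1}(E)\to KH_{-2}(Z_0),\qquad
H^0(S,\Q)\to H^1(E,\Q)\to H^2(Z_0,\Q).
\]
The natural multiplicative map from $K$-theory to topological $K$-theory
factors through $KH$. Hence the topological Chern character carries the first
sequence to the second, up to sign. Since $E$ has a loop, some element of
$K_0(S)$ has nonzero image $e\in H^1(E,\Q)$. This class has weight $0$, as it
comes from $H^0(S,\Q)$. Let $x\in KH_{-2}(Z_0)$ and $h\in H^2(Z_0,\Q)$ be the
images of this element. We have $K_{-2}(Z_0)=KH_{-2}(Z_0)$ by \cite{WNeg} or
\cite{CHSW}, so we may regard $x$ as an element of $K_{-2}(Z_0)$.

Write $n=2j-3$ with $j\ge3$, and consider $x\cdot b_j\in K_n(A)$. It has the
stated vanishing properties, because $K_{-2}$ is zero for regular noetherian
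schemes and for artinian rings.

Suppose that $x\cdot b_j$ is torsion. Then it is already torsion on
$Z=\Spec B$, for some smooth $A_0$-algebra $B$ mapping to $A$. The fiber
$\Sigma$ of $Z$ over $z$ is smooth and nonempty, and $X_B=X_0\times_{Z_0}Z$ is
smooth. There is an exact sequence of mixed Hodge structures
\[
H^1(X_B,\Q)\oplus H^1(\Sigma,\Q)\to H^1(E\times\Sigma,\Q)\to H^2(Z,\Q).
\]
The pullback of $e$ to $E\times\Sigma$ is nonzero of weight $0$, while the
left-hand term has weights $\ge1$. By strictness of the weight filtration, the
pullback $h_Z$ of $h$ is nonzero.

Let $\tau_1,\tau_2$ be the coordinates on $\bG_m^2$, and set
$\xi=x\cdot\tau_1\cdot\tau_2\in K_0(Z\times\bG_m^2)$. Then $\cl_2(\xi)$ is, up
to sign, the external product of $h_Z$ with $\dlog\tau_1\wedge\dlog\tau_2$, so
it is nonzero. Lemma \ref{betti}, with $m=0$ and $p=2$, shows that
$\xi\cdot b_j$ has infinite order. This is impossible if $x\cdot b_j$ is
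torsion on $Z$.
\end{proof}

\begin{ex}
The blow-up of $\fm$ resolves the cusp singularity
$\C[[x,y,z]]/(xyz+x^4+y^4+z^4)$, and $E$ is the triangle $xyz=0$ in $\bP^2$.
Theorem \ref{loops} applies to this ring, although it is Du Bois.
\end{ex}

\section{The conjecture for the maximal ideal}

The goal of this section is a counterexample with $I=\fm$. The class must now
vanish on the whole of $X\setminus E$. We achieve this with an exceptional
curve having both a node and a cusp: the node produces a class in $K_1$
supported on $E$, and the cusp detects its differential form.

Let $\Gamma\subset\bP^2_\Q$ be the quintic with affine equation
$y^2=x^3(x-1)^2$. Its normalization $\nu:\bP^1\to\Gamma$ is given by
\[
x=s^2,\qquad y=s^3(s^2-1).
\]
The singular points of $\Gamma$ are the ordinary cusp $\nu(0)$, the node
$\nu(1)=\nu(-1)$, and the unibranch point $\nu(\infty)$. We will also use the
coordinate $t=(s-1)/(s+1)$. The seminormalization $\Gamma'$ of $\Gamma$ is
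obtained from $\bP^1$ by gluing $t=0$ to $t=\infty$. Writing $[a]$ for the
point $t=a$ of $\Gamma'$, the map
$\sum n_i[a_i]\mapsto(\sum n_i,\prod a_i^{n_i})$ identifies $\Pic(\Gamma')$
with $\Z\times\Q^\times$.

Choose $26$ distinct smooth points $p_i=\nu(s_i)$ of $\Gamma_\C$, with
$t$-coordinates $t_i$, subject to two conditions:
\begin{enumerate}
\item[(a)] $s_1,s_2\in\C$ are algebraically independent over $\Q$;
\item[(b)] $s_3,\dots,s_{26}$ are rational, and the line bundle
$M=\cO_\Gamma(5)(-p_3-\cdots-p_{26})$, of degree $1$, pulls back to $\cO([1])$
on $\Gamma'$.
\end{enumerate}
Condition (b) can be met, since it only prescribes the value in $\Q^\times$ of
$t_3\cdots t_{26}$.

Let $\pi:P\to\bP^2_\C$ be the blow-up of these points, with exceptional curves
$D_i$. The strict transform $E$ of $\Gamma_\C$ is isomorphic to $\Gamma_\C$,
and
\begin{equation}\label{normal}
\cO(D_i)|_E=\cO(p_i),\qquad \cO(E)|_E=M(-p_1-p_2).
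\end{equation}
In particular $E^2=-1$. By Artin's theorem \cite[6.12]{Ar}, there is a proper
map from $P$ to a normal algebraic space which contracts $E$ to a point and is
an isomorphism elsewhere. Let $Z_0$ be a connected affine \'etale neighborhood
of this point, with a single point $z$ above it, and let $X_0$ be the pullback
of $P$ to $Z_0$. Being \'etale and separated over $P$, $X_0$ is a smooth
quasi-projective surface. We obtain a surface singularity $A$, a resolution
$X$ with reduced exceptional fiber $E$, and a map $X\to P$ such that
$X\setminus E$ maps to $P\setminus E$.

The next three lemmas concern the elementary class
\[
\xi=\lambda(\cO(D_1))\cdot t_1+\lambda(\cO(D_2))\cdot t_2
+\lambda(\cO(E))\cdot(t_1t_2)\ \in K_1(P).
\]

\begin{lem}\label{onE}
The image of $\xi$ in $KH_1(E)$ is zero.
\end{lem}

\begin{proof}
By excision and nil-invariance, $KH_*(E)=KH_*(\Gamma'_\C)$. The
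Mayer--Vietoris sequence for the normalization of $\Gamma'_\C$, restricted to
one of the two points above the node, gives a $K_*(\C)$-linear map
$\partial:K_{m+1}(\C)\to KH_m(\Gamma'_\C)$. For $a\in\C^\times$, $\partial(a)$
is the reduced class of the line bundle glued by $a$ at the node. The function
$(t-a)/(t-1)$ takes the values $a$ and $1$ at $0$ and $\infty$. Hence, for the
appropriate choice of sign in $\partial$,
\[
\lambda(\cO([a]))=\sigma+\partial(a),\qquad\text{where }
\sigma=\lambda(\cO([1])).
\]
On a curve, $\lambda$ takes tensor products to sums. By (b) and
\eqref{normal}, the image of $\lambda(\cO(E))$ is $-\sigma-\partial(t_1t_2)$.
The terms involving $\sigma$ in the image of $\xi$ therefore cancel, leaving
\[
\partial\bigl(\{t_1,t_1\}+\{t_2,t_2\}-\{t_1t_2,t_1t_2\}\bigr).
\]
This is zero, because $\{a,a\}=\{a,-1\}$ in $K_2(\C)$.
\end{proof}

\begin{lem}\label{onU}
The restriction of $\xi\cdot b_2$ to $U=P\setminus E$ is torsion.
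\end{lem}

\begin{proof}
The function $t$ is a unit on the smooth locus $\Gamma^0$ of $\Gamma$. It has
orders $1$ and $-1$ on the two branches of the node, and order $0$ at $s=0$
and $s=\infty$. By the localization sequence, $t\in K_1(\Gamma^0)$ extends to
a class
\[
\gamma\in G_1(\Gamma)=K_1(\bP^2_\Q\text{ on }\Gamma).
\]
Let $V$ be the complement of the curve $y^2=x^2(x-1)^2$ in the affine plane.
Then $V\cap\Gamma=\Gamma^0$, and
\[
g=\frac{y-x(x-1)}{y+x(x-1)}
\]
is a unit on $V$ restricting to $t$. So the restriction of $\gamma$ to
$K_1(V\text{ on }\Gamma^0)$ is $[\cO_{\Gamma^0}]\cdot g$.

The divisor $\pi^*\Gamma$ restricts to $\sum_i(D_i\cap U)$ on $U$, and its
support there lies over $V$. By excision, we may compute the pullback of
$\gamma$ to the $K$-theory of $U$ with this support over $V$. Since $g$ has
the constant value $t_i$ on $D_i$, the projection formula yields
\[
\sum\nolimits_{i=1}^{26}[\cO_{D_i}]\cdot t_i=\pi^*\bar\gamma
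\quad\text{in }K_1(U),
\]
where $\bar\gamma$ is the image of $\gamma$ in $K_1(\bP^2_\Q)$.

Now multiply by $b_2$. The right side then comes from
$K_4(\bP^2_k)\cong K_4(k)^3$, which is torsion. For $i\ge3$, the element
$t_i\cdot b_2$ comes from $K_4(k)$ and is also torsion. Hence
$([\cO_{D_1}]\cdot t_1+[\cO_{D_2}]\cdot t_2)\cdot b_2$ is torsion on $U$. This
is the restriction of $\xi\cdot b_2$, because $\cO(E)$ is trivial on $U$.
\end{proof}

The sequence
$0\to\cO_\Gamma\to\nu_*\cO_{\bP^1}\to\nu_*\cO_{\bP^1}/\cO_\Gamma\to0$
identifies $H^1(\Gamma,\cO_\Gamma)$ with the global sections of the quotient.
The stalk of the quotient at the cusp is $\Q[[s]]/\Q[[s^2,s^3]]$, so the
coefficient of $s$ is a linear form on $H^1(\Gamma,\cO_\Gamma)$. Since
$E=\Gamma\times_\Q\C$, we obtain $\Omega^*_{\C/\Q}$-linear maps
\[
\phi:H^1(E,\Omega^*_{E/\Q})\to
H^1(\Gamma,\cO_\Gamma)\otimes_\Q\Omega^*_{\C/\Q}\to\Omega^*_{\C/\Q}.
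\]

\begin{lem}\label{form}
The form $\phi(\dlog\xi|_E)$ is a nonzero multiple of $ds_1\wedge ds_2$.
\end{lem}

\begin{proof}
If a line bundle $L$ on $E$ is defined over $\Q$, then $\phi(c_1(L))=0$. For
$i=1,2$, the line bundle $\cO(p_i-p_3)$ or its inverse is the image of
$(s-s_i)/(s-s_3)$ under the boundary map
$H^0(E,\nu_*\cO^\times/\cO^\times)\to\Pic(E)$. The logarithmic derivative of
this function, with $s$ held constant, is
\[
\frac{-ds_i}{s-s_i}=\Bigl(\frac1{s_i}+\frac{s}{s_i^2}+\cdots\Bigr)ds_i.
\]
Thus $\phi(c_1(\cO(p_i)))=\pm ds_i/s_i^2$, with a sign independent of $i$.

We have $\dlog t_i=2\,ds_i/(s_i^2-1)$, so the first two terms of $\xi$
contribute nothing. By \eqref{normal}, the third contributes, up to sign,
\[
\Bigl(\frac{ds_1}{s_1^2}+\frac{ds_2}{s_2^2}\Bigr)\wedge
\Bigl(\frac{2\,ds_1}{s_1^2-1}+\frac{2\,ds_2}{s_2^2-1}\Bigr)
=\frac{2(s_1^2-s_2^2)\,ds_1\wedge ds_2}{s_1^2s_2^2(s_1^2-1)(s_2^2-1)}.
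\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $A$ and $X$ be the surface singularity and resolution constructed above,
and take $I=\fm$. For every $n\ge4$, there is an element of infinite order in
$K_n(X)$ which lies in the kernel of
\[
K_n(X)\to K_n(rY)\oplus K_n(X\setminus Y)
\]
for all $r$.
\end{thm}

\begin{proof}
Choose $w_1,\dots,w_{n-4}\in\C$ algebraically independent over $\Q(s_1,s_2)$,
and let $\eta\in K_{n-3}(X)$ be the pullback of
$\xi\cdot w_1\cdot\ldots\cdot w_{n-4}$. By Lemma \ref{form},
$\phi(\dlog\eta|_E)$ is a nonzero multiple of
$ds_1\wedge ds_2\wedge dw_1\wedge\cdots\wedge dw_{n-4}$, which is nonzero by
algebraic independence. Hence $\dlog\eta\ne0$, and $\eta\cdot b_2$ has
infinite order by Proposition \ref{survive}.

Since $(rY)_\red=E$, Lemma \ref{onE} shows that $\eta$ maps to zero in
$KH_{n-3}(rY)$. By Lemma \ref{nil}, $\eta\cdot b_2$ vanishes on every $rY$. By
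Lemma \ref{onU}, $N\eta\cdot b_2$ vanishes on $X\setminus Y$ for some $N>0$.
This multiple is the required element.
\end{proof}

\begin{cor}\label{corA}
For this complete normal domain $A$ of dimension two, the map
\[
K_n(A)\to K_n(A/\fm^r)\oplus K_n(\Spec A\setminus\{\fm\})
\]
fails to be injective for every $n\ge3$ and every $r$.
\end{cor}

\begin{proof}
The node of $\Gamma$ gives $E$ a loop, so the case $n=3$ follows from Theorem
\ref{loops}. If the map is injective for one value of $r$, it is injective for
all larger values. By \cite[2.1(iv)]{KM}, this implies that \eqref{mapX} is
injective for large $r$; the pro Mayer--Vietoris hypothesis needed there holds
by \cite[Theorem A]{KST}. For $n\ge4$ this contradicts Theorem \ref{main}.
\end{proof}

\begin{rem}
The class in Theorem \ref{main} is defined on $X_0$, and it already vanishes
on $X_0\setminus E$. The class in Theorem \ref{loops} is defined on $Z_0$.
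Hence both theorems, and Corollary \ref{corA}, remain true if $A$ is replaced
by the local ring of $Z_0$ at $z$ or by its henselization.
\end{rem}

\end{document}
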